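\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cl}[1]{\mathcal{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Null}{Null}

\begin{document}
\title[Elastic inclusions with strain-gradient interfaces]{Elastic inclusions with strain-gradient interfaces: recovery in three dimensions, arbitrary contrast, and sharp stability}
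\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of an elastic inclusion bounded by a strain-gradient material surface from displacement--traction measurements on an arbitrarily small part of the outer boundary. Granados, Marzuola and Rodriguez treated antiplane shear with full data and constant coefficients, and reconstructed inclusions that are not too soft. We treat both antiplane shear and the full three-dimensional system, with no condition on the contrast. We reconstruct the inclusion by a one-point sampling test and show that the data determine all interface coefficients, which may be variable, as well as the moduli of a homogeneous inclusion.

For interfaces satisfying a uniform two-sided ball condition, we also prove that an error $\delta$ in the data produces an error at most $C|\log\delta|^{-2}$ in the Hausdorff distance, even if no coefficient of the inclusion or the interface is known. The exponent $2$ is optimal.
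\end{abstract}
\maketitle

\section{\bf Introduction}

Granados, Marzuola and Rodriguez \cite{GMR} recently proposed the following model problem for nondestructive testing.
\begin{itemize}
\item \textbf{Problem}: A known three-dimensional elastic body hides an inclusion whose boundary is a material surface with a strain-gradient energy of its own. Using measurements on the outer boundary, find the inclusion, its elastic moduli, and the moduli of the surface.
\end{itemize}
They solved its scalar reduction to antiplane shear, for constant coefficients and measurements on the entire boundary. Their main theorem has two parts. If the inclusion is known, then the Dirichlet-to-Neumann (DtN) map determines its relative shear modulus $\mu$ and two interface constants. If $\mu$ exceeds a threshold $\mu_0\in(0,1)$, which depends on the unknowns, then a test involving pairs of sampling points reconstructs the inclusion. For a weak interface the threshold is close to $1$ (see Appendix \ref{app:disc}), so it excludes most soft, or damaged, inclusions.

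In this paper we remove these restrictions, solve the three-dimensional problem, and find the optimal modulus of continuity for the shape. We begin with the model. Throughout, $n=2$ refers to antiplane shear, where displacements are scalar, and $n=3$ to the full system, where they take values in $\bbR^3$.

\subsection{Stored energy of the bulk}
Let $\Om\subset\bbR^n$ be a bounded connected Lipschitz domain. The inclusion $D\Subset\Om$ is a nonempty open set with smooth boundary and outward unit normal $\nu$. It may have several components. We assume that $\Om\setminus\overline D$ is connected, as is implicit in the unique continuation arguments of \cite{GMR}. By the Jordan--Brouwer theorem, each component of $D$ then has connected boundary.

The strain and the known background tensor, normalized to have unit shear modulus, are
\begin{align*}
e(u)&=\nabla u, & \bbC_oE&=E &&(n=2),\\
e(u)&=\tfrac12(\nabla u+\nabla u^T), & \bbC_oE&=\la_o(\tr E)I+2E,\quad 3\la_o+2>0 &&(n=3).
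\end{align*}
We put $Lu=-\dv(\bbC_oe(u))$. Thus $L=-\Delta$ if $n=2$, and $L=-\Delta-(\la_o+1)\nabla\dv$ if $n=3$. The inclusion has a bounded, measurable, symmetric and uniformly positive definite tensor $\bbC(x)$ acting on strains. It need not be isotropic, and we assume nothing about $\bbC-\bbC_o$. The case studied in \cite{GMR} is $n=2$ and $\bbC=\mu I$.

\subsection{Stored energy of the interface}
For $n=2$, twice the energy of the interface is
\begin{equation}\label{eq:b2}
b(u,u)=\int_{\p D}\mu_s|\p_su|^2+\mu_s\ell_s^2|\p_s^2u|^2,
\end{equation}
where $s$ is arclength. For $n=3$, let $u_{|\al}$ and $u_{|\al\beta}$ be the covariant derivatives along $\p D$ of the Cartesian components of $u$, in an orthonormal tangent frame $t_1,t_2$. The surface strain and the change of curvature are the tangential tensors
\[
\eps_s(u)_{\al\beta}=\tfrac12(t_\al\cdot u_{|\beta}+t_\beta\cdot u_{|\al}),\qquad \kappa_s(u)_{\al\beta}=\nu\cdot u_{|\al\beta},
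\]
and twice the energy is
\begin{equation}\label{eq:b3}
b(u,u)=\int_{\p D}\la_s(\tr\eps_s)^2+2\mu_s|\eps_s|^2+\ell_s^2\bigl(\la_s|\nabla_s\tr\eps_s|^2+2\mu_s|\nabla_s\eps_s|^2\bigr)+\zeta(\tr\kappa_s)^2+2\eta|\kappa_s|^2 .
\end{equation}
Here $\nabla_s\eps_s$ is the surface gradient of $\eps_s$ viewed as a tensor on $\bbR^3$. Its tangential part is the covariant derivative. This is the energy prescribed in \cite{GMR}. It comes from the theory of Rodriguez \cite{Rod}, which extends those of Gurtin--Murdoch \cite{GM} and Steigmann--Ogden \cite{SO}.

We allow the interface coefficients to be smooth functions on $\p D$, and we assume that
\begin{equation}\label{eq:pos}
\mu_s,\ \ell_s\quad(n=2),\qquad\qquad \mu_s,\ \ell_s,\ \la_s+\mu_s,\ \eta,\ \zeta+\eta\quad(n=3)
\end{equation}
are positive. A \emph{configuration} consists of $D$, $\bbC$ and the interface coefficients.

\begin{definition}
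Let $r_0,c_0>0$. A configuration belongs to $\cl A(r_0,c_0)$ if
\begin{enumerate}
\item $\dist(D,\p\Om)\ge r_0$, and every point of $\p D$ lies on the boundaries of two open balls of radius $r_0$, one contained in $D$ and one in $\bbR^n\setminus\overline D$;
\item $\bbC$ and the functions in \eqref{eq:pos} are bounded below by $c_0$.
\end{enumerate}
\end{definition}
Every configuration belongs to some such class. No upper bounds on the coefficients or their derivatives are imposed.

\subsection{The field equations and the main result}
Equilibria are the critical points of the total energy, whose bilinear form is
\[
A(u,v)=\int_{\Om\setminus D}\bbC_oe(u):e(v)+\int_D\bbC e(u):e(v)+b(u,v).
\]
We write $A_0(u,v)=\int_\Om\bbC_oe(u):e(v)$ for the body without an inclusion. Fix a nonempty open set $\Gamma\subset\p\Om$, and let $Y$ be the closure in $H^{1/2}(\p\Om)$ of the functions compactly supported in $\Gamma$. The local DtN map $\Lambda:Y\to Y^*$ sends a displacement $f$ to the traction on $\Gamma$ of the equilibrium $u^f$ with boundary value $f$. The corresponding objects for $A_0$ are $\Lambda_0$ and $u_0^f$. We denote by $\Lambda_D$ the DtN map of the operator $\dv(\bbC e(\cdot))$ in $D$, and by $d_H$ the Hausdorff distance.

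\begin{theorem}\label{thm:main}
Let $n=2$ or $n=3$.
\begin{enumerate}
\item Two configurations have the same local DtN map if and only if they have the same inclusion $D$, the same map $\Lambda_D$, and the same interface coefficients, that is, the same functions $\mu_s,\ell_s$ for $n=2$ and $\la_s,\mu_s,\ell_s,\zeta,\eta$ for $n=3$. In particular, $\Lambda$ determines $\bbC$ among tensors that are constant on each component of $D$.

\item The eigensystem of $\Lambda-\Lambda_0$ yields explicit functions $I_m:\Om\to[0,\infty]$, $m\ge1$, given by \eqref{eq:indicator}, such that
\[
z\in D\quad\text{if and only if}\quad I_m(z)<\infty\ \text{ for some }m.
\]
Moreover, $D=\{I_m<\infty\}$ for all sufficiently large $m$.

\item There is a constant $C$, depending only on $\Om,\Gamma,\bbC_o,r_0,c_0$, such that any two configurations in $\cl A(r_0,c_0)$ with $\|\Lambda_1-\Lambda_2\|_{Y\to Y^*}\le\delta$, $0<\delta<1$, satisfy
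\begin{equation}\label{eq:stab}
d_H(\p D_1,\p D_2)\le C|\log\delta|^{-2}.
\end{equation}

\item If $r_0$ is small enough, depending on $\Om$ and $\bbC_o$, then the right side of \eqref{eq:stab} cannot be replaced by any function that is $o(|\log\delta|^{-2})$ as $\delta\to0$. This is so even when $\Gamma=\p\Om$ and all coefficients are known constants.
\end{enumerate}
\end{theorem}

Part (2) is contained in Theorem \ref{thm:shape}, which also shows that $m=1$ suffices for all but finitely many values of the stiffness of the inclusion. Part (1) follows from part (2) and Theorem \ref{thm:param}. Parts (3) and (4) are proved in Section \ref{sec:stab}. For a homogeneous isotropic inclusion with a uniform interface, the theorem recovers the shape and all seven material constants in the Problem.

\begin{remark}
For $n=2$, our hypotheses allow all positive $\mu,\mu_s,\ell_s$. For $n=3$, we require the energy densities to be positive definite. This is more than the strong ellipticity listed in the introduction of \cite{GMR}, and it is what makes the direct problem coercive.
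\end{remark}

\subsection{Methods and earlier work}
Part (2) is a version of the factorization method \cite{KG}. For $m=1$ it is a dipole test of the kind used by Br\"uhl \cite{Bru}. Besides \cite{GMR}, the closest works are \cite{CCH}, where impedance operators of order greater than one are handled by Fredholm arguments, and \cite{GHL}, on a second-order transmission condition. For elastic inclusions without surface energy, see \cite{EGH}. Passing to the absolute value of an indefinite data operator is a standard device \cite{KG}, but the usual range identity needs an injective middle operator, which we do not have. Monotonicity methods avoid this difficulty by testing with subdomains and discarding finitely many dimensions \cite{HPS,Fur}. We use a similar dimension count to obtain a pointwise test.

The difficult coefficient in part (1) is $\eta$. The principal symbol of the interface operator contains $\zeta$ and $\eta$ only through $\zeta+2\eta$. The remaining bending term is a null Lagrangian on a flat surface with constant coefficients, so no purely local argument can recover it. We show that the difference of two candidates for $\eta$ vanishes off the umbilic set and satisfies an elliptic equation wherever it is nonzero. We then use the fact that $\p D$ is closed.

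For inclusions without surface energy, logarithmic stability was proved by Alessandrini and Di Cristo \cite{AD} for conductors and in \cite{ADMR} for elastic bodies. The recent paper \cite{FMRS} treats local time-harmonic data. These works assume a jump in the bulk moduli and $C^{1,\al}$ boundaries, and they give $C|\log\delta|^{-\gamma}$ with an unspecified $\gamma\in(0,1]$. The examples of \cite{DR} show that a logarithm is unavoidable for conductors; for $C^2$ boundaries they exclude $\gamma>4n/(n-1)$. Those results concern a different model, and they neither imply nor follow from ours. We know of no earlier stability estimate for the present model, nor of matching exponents for the classical one.

Our proof of part (3) uses oscillating probes in the spirit of Kohn and Vogelius \cite{KV}, Alessandrini's identity \cite{Al88}, chains of balls as in \cite{AD,ADMR}, and the duality between propagation of smallness and Runge approximation as in R\"uland and Salo \cite{RS}. The exponent comes from two estimates. A load at distance $h$ from the interface detects a shift of order $h^2$, and such a load can be simulated from $\Gamma$ at cost $e^{C/h}$. The use of oscillating boundaries in part (4) goes back to Alessandrini \cite{Al97}.

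\subsection{Outline}
Section \ref{sec:direct} treats the direct problem, and Section \ref{sec:fact} factorizes $\Lambda-\Lambda_0$. The coefficients are recovered in Section \ref{sec:param} and the shape in Section \ref{sec:shape}. Section \ref{sec:stab} is devoted to stability, and Section \ref{sec:concl} lists some remaining questions. Appendix \ref{app:range} proves an abstract range identity, and Appendix \ref{app:disc} works out the case of a disc. No result of \cite{GMR} is used in the proofs.

\section{\bf The Direct Problem}\label{sec:direct}

We work in the spaces
\[
\cl H=\{u\in H^1(\Om):u|_{\p D}\in H^2(\p D)\},\qquad \cl H_0=\cl H\cap H^1_0(\Om).
\]
The norm of $H^2(\p D)$ is defined using covariant derivatives of Cartesian components. In this section the configuration belongs to $\cl A(r_0,c_0)$, and constants depend only on $\Om,\bbC_o,r_0,c_0$. The shape operator $W=-\nabla_s\nu$ has operator norm at most $1/r_0$.

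\begin{lemma}\label{lem:coercive}
For $g\in H^2(\p D)$ and $u\in\cl H_0$,
\begin{gather}
\|g\|_{H^2(\p D)}^2\le C\bigl(b(g,g)+\|g\|_{L^2(\p D)}^2\bigr),\label{eq:garding}\\
\|u\|_{H^1(\Om)}^2+\|u\|_{H^2(\p D)}^2\le CA(u,u).\label{eq:coercive}
\end{gather}
\end{lemma}
\begin{proof}
For $n=2$, \eqref{eq:garding} is immediate. Let $n=3$. Every symmetric $2\times2$ matrix $E$ satisfies
\[
\la(\tr E)^2+2\mu|E|^2\ge2\min(\mu,\la+\mu)|E|^2.
\]
Hence $b(g,g)$ controls the squared $L^2$ norms of $\kappa_s(g)$ and of the covariant derivative $\eps_{\al\beta|\gamma}$ of $\eps_s(g)$. Differentiating the definition of $\eps_s$ and using the symmetry of $g_{|\beta\gamma}$ gives the surface form of a classical identity,
\[
t_\al\cdot g_{|\beta\gamma}=\eps_{\al\beta|\gamma}+\eps_{\al\gamma|\beta}-\eps_{\beta\gamma|\al}+O(|W||\nabla_sg|).
\]
The normal component of $g_{|\beta\gamma}$ is $\kappa_s(g)_{\beta\gamma}$. Therefore, in $L^2(\p D)$ norms,
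\[
\|\nabla_s^2g\|^2\le C\bigl(b(g,g)+\|\nabla_sg\|^2\bigr),\qquad \|\nabla_sg\|^2=-\int_{\p D}g\cdot\Delta_sg\le\sqrt2\,\|g\|\,\|\nabla_s^2g\|.
\]
Young's inequality now gives \eqref{eq:garding}.

The Korn and Poincar\'e inequalities in $H_0^1(\Om)$ give $\|u\|_{H^1(\Om)}^2\le CA(u,u)$. By the ball condition, $\nu$ extends to a vector field $V$ with $|V|+|\nabla V|\le C$. Thus $\int_{\p D}|u|^2=\int_D\dv(|u|^2V)\le C\|u\|^2_{H^1(\Om)}$, and \eqref{eq:coercive} follows from \eqref{eq:garding}.
\end{proof}

\begin{theorem}\label{thm:direct}
For every $f\in H^{1/2}(\p\Om)$ there is a unique $u^f\in\cl H$ with trace $f$ such that $A(u^f,v)=0$ for all $v\in\cl H_0$. It minimizes $A(u,u)$ among the elements of $\cl H$ with trace $f$, and $\|u^f\|_{H^1(\Om)}\le C\|f\|_{H^{1/2}(\p\Om)}$.
\end{theorem}
\begin{proof}
Choose an extension $\tilde f$ of $f$, supported within distance $r_0/2$ of $\p\Om$, with $\|\tilde f\|_{H^1}\le C\|f\|_{H^{1/2}}$. By the Lax--Milgram lemma there is a unique $w\in\cl H_0$ with $A(w,v)=-A(\tilde f,v)$ for all $v\in\cl H_0$. It satisfies $A(w,w)\le A(\tilde f,\tilde f)=A_0(\tilde f,\tilde f)$. Put $u^f=\tilde f+w$ and apply \eqref{eq:coercive}. The minimizing property follows from the $A$-orthogonality of $u^f$ to $\cl H_0$.
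\end{proof}

The local DtN map is defined by $\langle\Lambda f,f'\rangle=A(u^f,v)$ for $f,f'\in Y$, where $v\in\cl H$ is any function with trace $f'$. It is bounded and symmetric.

We will need the Runge property of the background equation, and we include the usual duality proof. Let $B_*$ be a small ball centered on $\Gamma$ with $\overline{B_*}\cap\p\Om\subset\Gamma$, and set
\begin{equation}\label{eq:enlarge}
\tOm=\Om\cup B_*.
\end{equation}
Then $\tOm\setminus\overline\Om\neq\varnothing$, and the trace on $\p\Om$ of any element of $H_0^1(\tOm)$ belongs to $Y$.

\begin{lemma}\label{lem:runge}
Let $O\Subset\Om$ be a smooth open set with $\Om\setminus\overline O$ connected. Then $\{u_0^f|_O:f\in Y\}$ is dense in $\{v\in H^1(O):Lv=0\}$.
\end{lemma}
\begin{proof}
Let $\phi\in H^1(O)^*$ annihilate every $u_0^f|_O$, and let $w\in H_0^1(\Om)$ solve $A_0(w,\varphi)=\phi(\varphi|_O)$ for all $\varphi\in H_0^1(\Om)$. If $\varphi\in H^1(\Om)$ has trace $f\in Y$, then
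\[
A_0(w,\varphi)=A_0(w,\varphi-u_0^f)=\phi(\varphi|_O).
\]
Take $B_*$ disjoint from $\overline O$. The extension of $w$ by zero then solves $Lw=0$ in the connected set $\tOm\setminus\overline O$. It is analytic there and vanishes on an open subset, so it vanishes there identically. Hence $w|_O\in H_0^1(O)$. If $Lv=0$ in $O$, we extend $v$ to an element of $H_0^1(\Om)$ and obtain $\phi(v)=\int_O\bbC_oe(w):e(v)=0$.
\end{proof}

\section{\bf Factorization of the Data Operator}\label{sec:fact}

We factorize through the trace of the \emph{background} solution, so that the outer factors do not depend on any unknown coefficient. For $g\in H^{1/2}(\p D)$, define the quadratic forms
\begin{gather*}
N_+(g,g)=\min\int_{\Om\setminus D}\bbC_oe(w):e(w),\\
N_0(g,g)=\min\int_D\bbC_oe(w):e(w),\qquad N_D(g,g)=\min\int_D\bbC e(w):e(w).
\end{gather*}
The minima are taken over $H^1$ functions equal to $g$ on $\p D$, and in the first case also equal to $0$ on $\p\Om$. Thus $N_D$ is the form of $\Lambda_D$. By Korn's inequality and the trace theorem,
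\begin{equation}\label{eq:Xnorm}
\|g\|_X^2:=N_+(g,g)+N_0(g,g)=\min\{A_0(w,w):w\in H_0^1(\Om),\ w|_{\p D}=g\}
\end{equation}
defines an equivalent Hilbert norm on $X=H^{1/2}(\p D)$. On $Z=H^2(\p D)$ we introduce
\[
q=N_D-N_0+b,\qquad a=(\cdot,\cdot)_X+q=N_++N_D+b.
\]
Since $N_D\ge cN_0$, we have
\begin{equation}\label{eq:alower}
a(g,g)\ge c\|g\|_X^2+b(g,g),\qquad c=c(c_0,\bbC_o)>0.
\end{equation}
By \eqref{eq:garding}, $a$ is coercive on $Z$. We may therefore define $K:X\to Z$ by
\begin{equation}\label{eq:K}
a(Kg,g')=(g,g')_X\quad\text{for all }g'\in Z.
\end{equation}
As an operator on $X$, $K$ is self-adjoint. It is also compact, because $Z$ embeds compactly in $X$. This compactness is supplied by the interface, and it takes the place of a contrast assumption.

Finally, define $S:Y\to X$ and $F:Y\to Y$ by
\[
Sf=u_0^f|_{\p D},\qquad (Ff,f')_Y=\langle(\Lambda-\Lambda_0)f,f'\rangle.
\]

\begin{theorem}\label{thm:fact}
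The operator $S$ is compact with dense range, and
\[
F=S^*TS,\qquad T=I-K.
\]
The space $\cl N=\Null(T)$ is finite dimensional and equals $\{g\in Z:q(g,\cdot)=0\}$.
\end{theorem}
\begin{proof}
The claims about $S$ follow from interior regularity and Lemma \ref{lem:runge} with $O=D$.

Let $f\in Y$ and $g\in Z$, and consider the functions $u\in\cl H$ with traces $f$ on $\p\Om$ and $g$ on $\p D$. Since $u_0^f$ is $A_0$-orthogonal to $H_0^1(\Om)$, the minimum of $A_0(u,u)$ over these functions is $\langle\Lambda_0f,f\rangle+\|g-Sf\|_X^2$. This minimization splits into an exterior and an interior problem. Replacing $A_0$ by $A$ leaves the exterior problem unchanged and adds $q(g,g)$ to the minimum. Minimizing in $g$, we obtain
\[
(Ff,f)_Y=\min_{g\in Z}\bigl\{\|g-Sf\|_X^2+q(g,g)\bigr\}.
\]
For every $g_0\in X$, \eqref{eq:K} gives
\begin{equation}\label{eq:Tmin}
\min_{g\in Z}\bigl\{\|g-g_0\|_X^2+q(g,g)\bigr\}=\|g_0\|_X^2+\min_{g\in Z}\bigl\{a(g,g)-2(g_0,g)_X\bigr\}=(Tg_0,g_0)_X.
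\end{equation}
This proves the factorization. By \eqref{eq:K}, $Kg=g$ exactly when $g\in Z$ and $q(g,\cdot)=0$. This eigenspace is finite dimensional since $K$ is compact.
\end{proof}

In general $T$ is neither positive nor injective. The following substitute for coercivity is proved in Appendix \ref{app:range}.

\begin{theorem}\label{thm:abs}
Let $P$ be the orthogonal projection of $X$ onto $\cl N^\perp$. There are $c,C>0$, depending on the configuration, such that
\[
c\|PSf\|_X^2\le(|F|f,f)_Y\le C\|PSf\|_X^2\quad\text{for all }f\in Y.
\]
\end{theorem}

\section{\bf Uniqueness of the Inverse Parameter Problem}\label{sec:param}

In this section we compare two configurations with the same inclusion $D$. We first transfer the data to the interface.

\begin{lemma}\label{lem:forms}
We have $\Lambda_1=\Lambda_2$ if and only if $N_{D,1}+b_1=N_{D,2}+b_2$ on $Z$.
\end{lemma}
\begin{proof}
The space $X$ and the operator $S$ are the same for both configurations, and $S$ has dense range. By Theorem \ref{thm:fact}, $\Lambda_1=\Lambda_2$ is therefore equivalent to $K_1=K_2$. This certainly holds if $a_1=a_2$. Conversely, it implies $(a_1-a_2)(K_1g,g')=0$ for all $g\in X$ and $g'\in Z$. By \eqref{eq:K}, only $0$ is $a_1$-orthogonal to the range of $K_1$. That range is thus dense in $Z$, and $a_1=a_2$.
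\end{proof}

\begin{theorem}\label{thm:param}
We have $\Lambda_1=\Lambda_2$ if and only if the interface coefficients agree and $\Lambda_{D,1}=\Lambda_{D,2}$. In that case, if $\bbC_1$ and $\bbC_2$ are constant on each component of $D$, then $\bbC_1=\bbC_2$.
\end{theorem}
\begin{proof}
Sufficiency follows from Lemma \ref{lem:forms}. Suppose that $\Lambda_1=\Lambda_2$. A tilde denotes the difference of a quantity between the two configurations, and $\tilde b=b_1-b_2$ is extended to complex functions as a Hermitian form. Lemma \ref{lem:forms} gives
\[
|\tilde b(g,g)|\le C\|g\|_{H^{1/2}(\p D)}^2\le C\|g\|_{L^2(\p D)}\|g\|_{H^1(\p D)}.
\]
Take $g=e^{i\tau\varphi}p$, with $\varphi$ and $p$ real and smooth, and put $\xi=\nabla_s\varphi$. Then $\tilde b(g,g)$ is a polynomial in $\tau$ that is $O(\tau)$ as $\tau\to\infty$, so its coefficients of degree at least two vanish. Each coefficient used below is the integral of an expression that is quadratic in $p$ and contains no derivatives of $p$. Multiplying $p$ by cutoff functions shows that the integrand vanishes pointwise. At a given point, the values of $\xi$ and $p$ can be prescribed freely.

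If $n=2$, the coefficient of $\tau^4$ shows that the functions $\mu_s\ell_s^2$ agree. The coefficient of $\tau^2$ then shows that the functions $\mu_s$ agree.

Let $n=3$. For tangent vectors, write $\xi\odot p=\frac12(\xi\otimes p+p\otimes\xi)$ and $\xi\wedge p=\nu\cdot(\xi\times p)$. Then
\begin{equation}\label{eq:odot}
2|\xi\odot p|^2=2(\xi\cdot p)^2+(\xi\wedge p)^2.
\end{equation}

\emph{Step 1: the fourth-order terms.} Let $p_T$ be the tangential part of $p$. We have
\[
\eps_s(g)=e^{i\tau\varphi}\bigl(i\tau\,\xi\odot p_T+\eps_s(p)\bigr),\qquad
\kappa_s(g)=e^{i\tau\varphi}\bigl(-\tau^2(\nu\cdot p)\,\xi\otimes\xi+O(\tau)\bigr).
\]
The coefficient of $\tau^4$ in $b(g,g)$ is therefore
\[
\int_{\p D}\ell_s^2|\xi|^2\bigl[(\la_s+2\mu_s)(\xi\cdot p_T)^2+\mu_s(\xi\wedge p_T)^2\bigr]+(\zeta+2\eta)|\xi|^4(\nu\cdot p)^2.
\]
It follows that $\ell_s^2\la_s$, $\ell_s^2\mu_s$ and $\zeta+2\eta$ agree for the two configurations. Consequently,
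\begin{equation}\label{eq:btilde}
\tilde b(g,g)=\int_{\p D}\tilde\la_s|\tr\eps_s|^2+2\tilde\mu_s|\eps_s|^2+2\tilde\eta\bigl(|\kappa_s|^2-|\tr\kappa_s|^2\bigr).
\end{equation}

\emph{Step 2: tangential displacements.} If $p$ is tangential, then $\nu\cdot p_{|\al}=(Wp)_\al$, so
\[
\kappa_s(g)=e^{i\tau\varphi}\bigl(2i\tau\,\xi\odot Wp+\kappa_s(p)\bigr).
\]
By \eqref{eq:odot}, the coefficient of $\tau^2$ in \eqref{eq:btilde} yields
\begin{equation}\label{eq:tang}
(\tilde\la_s+2\tilde\mu_s)(\xi\cdot p)^2+\tilde\mu_s(\xi\wedge p)^2+4\tilde\eta\,(\xi\wedge Wp)^2=0
\end{equation}
for all tangent vectors $\xi,p$ at every point. Taking $\xi=p$ to be an eigenvector of $W$ gives $\tilde\la_s+2\tilde\mu_s=0$. Taking $\xi=p$ arbitrary then gives $\tilde\eta\,(p\wedge Wp)^2=0$. Hence, on the open set $\cl U=\{\tilde\eta\ne0\}$, we have $W=kI$ for a smooth function $k$.

\emph{Step 3: normal displacements.} Let $w\in C_c^\infty(\cl U)$ be real. Since $\nu\cdot\nu_{|\al\beta}=-\nu_{|\al}\cdot\nu_{|\beta}$,
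\[
\eps_s(w\nu)=-kwI,\qquad\kappa_s(w\nu)=\nabla_s^2w-k^2wI,
\]
and so
\[
|\kappa_s|^2-(\tr\kappa_s)^2=|\nabla_s^2w|^2-(\Delta_sw)^2+2k^2w\Delta_sw-2k^4w^2.
\]
The Gauss curvature on $\cl U$ is $k^2$, and Bochner's formula can be written, with the intrinsic divergence, as
\[
|\nabla_s^2w|^2-(\Delta_sw)^2=\dv\dv\bigl(|\nabla_sw|^2I-\nabla_sw\otimes\nabla_sw\bigr)-k^2|\nabla_sw|^2.
\]
Also $2w\Delta_sw=\Delta_s(w^2)-2|\nabla_sw|^2$. We insert these identities in \eqref{eq:btilde} and integrate by parts. For a smooth function $V$ independent of $w$, we obtain
\[
\tfrac12\tilde b(w\nu,w\nu)=\int_{\cl U}(\Delta_s\tilde\eta-3k^2\tilde\eta)|\nabla_sw|^2-\nabla_s^2\tilde\eta(\nabla_sw,\nabla_sw)+Vw^2.
\]
Apply this to the real and imaginary parts of an oscillating $w$ and add. The coefficient of $\tau^2$ gives $\nabla_s^2\tilde\eta=(\Delta_s\tilde\eta-3k^2\tilde\eta)I$ on $\cl U$. Taking the trace, we find
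\[
\Delta_s\tilde\eta=6k^2\tilde\eta=3|W|^2\tilde\eta\quad\text{on }\cl U.
\]
Therefore $\tilde\eta\Delta_s\tilde\eta=3|W|^2\tilde\eta^2$ on all of $\p D$, since both sides vanish outside $\cl U$. Integration gives
\[
\int_{\p D}|\nabla_s\tilde\eta|^2+3|W|^2\tilde\eta^2=0.
\]
Thus $\tilde\eta$ is constant on each component of $\p D$. No closed surface has $W\equiv0$, so $\tilde\eta=0$. Now \eqref{eq:tang} gives $\tilde\mu_s=\tilde\la_s=0$, and Step 1 gives $\tilde\ell_s=\tilde\zeta=0$.

In both dimensions we have shown that the interface coefficients agree. Lemma \ref{lem:forms} then gives $N_{D,1}=N_{D,2}$. Finally, suppose that both tensors are constant on a component $D'$. Let $g$ be the trace on $\p D'$ of an affine displacement with strain $E$, extended by zero to the rest of $\p D$. Then $N_{D,j}(g,g)=|D'|\,\bbC_jE:E$. Since $E$ is arbitrary, $\bbC_1=\bbC_2$ on $D'$.
\end{proof}

\begin{remark}
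Any uniqueness theorem for $\Lambda_D$ now applies behind the interface. Astala and P\"aiv\"arinta \cite{AP} proved that the DtN map of a bounded simply connected planar domain determines a measurable scalar coefficient bounded away from $0$ and $\infty$. Hence for $n=2$, $\Lambda$ determines an arbitrary such shear modulus $\mu(x)$ in $D$. For $n=3$, the corresponding statement for smooth isotropic tensors is the subject of the recent preprints \cite{OAI,DD}. We do not use them.
\end{remark}

\section{\bf The Inverse Shape Problem}\label{sec:shape}

Let $\{f_j\}$ be an orthonormal basis of $Y$ with $Ff_j=\sigma_jf_j$. The Picard sum of a functional $\phi\in Y^*$ is
\[
\cl P(\phi)=\lim_{\al\downarrow0}\sum_j\frac{\phi(f_j)^2}{|\sigma_j|+\al}\in[0,\infty].
\]

\begin{lemma}\label{lem:picard}
We have $\cl P(\phi)<\infty$ if and only if $|\phi(f)|\le C\|PSf\|_X$ for some $C$ and all $f\in Y$. If $\phi=\phi'\circ S$ with $\phi'\in X^*$, this holds if and only if $\phi'$ vanishes on $\cl N$.
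\end{lemma}
\begin{proof}
For fixed $\al$, the sum is the least constant $M$ for which $\phi(f)^2\le M((|F|+\al)f,f)_Y$ for all $f$. So $\cl P(\phi)\le M$ exactly when $\phi(f)^2\le M(|F|f,f)_Y$ for all $f$. The first claim now follows from Theorem \ref{thm:abs}, and the second from the density of the range of $S$.
\end{proof}

A fixed test functional at a point of $D$ may fail to annihilate $\cl N$, as Appendix \ref{app:disc} shows. We therefore let the data choose among several. Write $[v]$ for $v$ if $n=2$, and for the first component of $v$ if $n=3$. For $z\in\Om$ and $c\in\bbR^m$, set
\[
\phi_{z,c}(f)=\sum_{k=1}^mc_k\,\p_1^k[u_0^f](z).
\]
Our indicator is the limit of the smallest eigenvalue of an $m\times m$ matrix:
\begin{equation}\label{eq:indicator}
I_m(z)=\lim_{\al\downarrow0}\la_{\min}\bigl(M_\al(z)\bigr),\qquad
M_\al(z)_{kl}=\sum_j\frac{\p_1^k[u_0^{f_j}](z)\;\p_1^l[u_0^{f_j}](z)}{|\sigma_j|+\al},\quad1\le k,l\le m.
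\end{equation}
It involves only the data and the known background. The matrices increase as $\al\downarrow0$, so the limit exists in $[0,\infty]$. Moreover,
\begin{equation}\label{eq:Iequiv}
I_m(z)<\infty\quad\text{if and only if}\quad\cl P(\phi_{z,c})<\infty\ \text{ for some }c\in\bbR^m\setminus\{0\}.
\end{equation}
One implication is clear. For the other, let $c$ be a limit point, as $\al\downarrow0$, of unit eigenvectors for $\la_{\min}(M_\al(z))$. Monotonicity gives $c\cdot M_{\al'}(z)c\le I_m(z)$ for every $\al'>0$.

Let $\cl R$ be the space of traces on $\p D$ of displacements with $e(v)=0$ in $D$. On each component these are constants if $n=2$, and infinitesimal rigid motions if $n=3$. The nonnegative forms $N_0$, $N_D$ and $b$ vanish on $\cl R$, so $\cl R\subset\cl N$. Put $m_0=\dim(\cl N/\cl R)$.

\begin{theorem}\label{thm:shape}
For every $m\ge1$ we have $\{z\in\Om:I_m(z)<\infty\}\subset D$, with equality if $m>m_0$. If $\bbC$ is replaced by $t\bbC$ and the rest of the configuration is fixed, then $m_0=0$ for all but finitely many $t>0$.
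\end{theorem}
\begin{proof}
\emph{Points of $D$.} Let $z\in D$. For $g\in X$, let $v_g$ solve $Lv_g=0$ in $D$ with trace $g$. The functional $\phi'_c(g)=\sum_kc_k\p_1^k[v_g](z)$ is bounded on $X$ and satisfies $\phi_{z,c}=\phi_c'\circ S$. It vanishes on $\cl R$, because $\p_1[v]$ is a component of $e(v)$. Its vanishing on $\cl N$ therefore amounts to $m_0$ linear conditions on $c$. If $m>m_0$, these have a nonzero solution. Then $I_m(z)<\infty$ by Lemma \ref{lem:picard} and \eqref{eq:Iequiv}.

\emph{Points outside $D$.} Let $z\in\Om\setminus D$, and suppose that $\cl P(\phi_{z,c})<\infty$ for some $c\neq0$. Let $l\ge1$ be the largest index with $c_l\ne0$. By Lemma \ref{lem:picard},
\begin{equation}\label{eq:pointbound}
\Bigl|\sum_{k=1}^lc_k\p_1^k[v](z)\Bigr|\le C\|v\|_{H^1(D)}
\end{equation}
whenever $v=u_0^f$, $f\in Y$. This inequality extends, with the same constant, to every solution of $Lv=0$ near $\overline D\cup\{z\}$. To see this, use interior regularity and Lemma \ref{lem:runge}, taking for $O$ a thin neighborhood of $\overline D$, together with a small ball about $z$ if $z\notin\overline D$.

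Let $V=\p_1^2\log|x|$ if $n=2$, and $V=\nabla\p_1|x|^{-1}$ if $n=3$. Then $V$ is homogeneous of degree $-n$, and $LV=0$ away from the origin. The analytic function $\p_1^l[V]$ is not identically zero, since $[V]$ is nonzero and decays along lines. Hence there is a unit vector $\xi$ with $\p_1^l[V](-\xi)\ne0$ and, if $z\in\p D$, with $\xi\cdot\nu(z)>0$. For small $r>0$, the distance from $z+r\xi$ to $D$ is at least a constant multiple of $r$. Take $v=V(\cdot-z-r\xi)$. As $r\to0$, the left side of \eqref{eq:pointbound} is comparable to $r^{-n-l}$, while the right side is $O(r^{-n/2-1})$. This is a contradiction.

\emph{Exceptional values.} For the tensor $t\bbC$, the form $q$ becomes $q_t=tN_D+q_0$, where $q_0=b-N_0$. Suppose that $t_1,\dots,t_k>0$ are distinct and that $q_{t_i}(g_i,\cdot)=0$ with $g_i\notin\cl R$. Then $N_D(g_i,g_i)>0$ and
\[
q_0(g_i,g_j)=-t_iN_D(g_i,g_j)=-t_jN_D(g_i,g_j).
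\]
Thus the $g_i$ are $N_D$-orthogonal, and they span a $k$-dimensional space on which $q_0\le0$. On that space \eqref{eq:garding} gives $\|g\|_Z\le C\|g\|_X$, with $C$ independent of $k$ and of the $t_i$. Since $Z$ embeds compactly in $X$, this bounds $k$.
\end{proof}

In the setting of \cite{GMR}, the theorem reconstructs $D$ for every $\mu>0$, with no search for a reference point. For all but finitely many $\mu$, the single series $I_1$ is enough.

\section{\bf Stability of the Inverse Shape Problem}\label{sec:stab}

Consider two configurations in $\cl A(r_0,c_0)$ with $\|\Lambda_1-\Lambda_2\|\le\delta$, and put $d=d_H(\overline{D_1},\overline{D_2})$. We may assume that $d>0$. Until Section \ref{sec:sharp}, constants depend only on $\Om,\Gamma,\bbC_o,r_0,c_0$. We will construct a body force to which the two configurations respond differently, and then bound that difference by the data.

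\subsection{Body forces and an accessible point}
Fix $\tOm$ as in \eqref{eq:enlarge} and a point $x_0\in\tOm\setminus\overline\Om$. Fix a compact path-connected set $\cl K\subset\tOm$ that contains $x_0$ and $\{x\in\Om:\dist(x,\p\Om)\ge r_0/2\}$. Choose
\[
0<R<\min\{r_0/4,\ \dist(\cl K,\p\tOm),\ \dist(x_0,\Om)\},\qquad B_0=B(x_0,R).
\]
We fill $\tOm\setminus\Om$ with the background material and denote the resulting energy forms by $A_1,A_2$. Lemma \ref{lem:coercive} holds on $\tOm$ with the same proof, which uses no regularity of the outer boundary.

For $\psi\in H^{-1}(\tOm)$, let $G_j\psi$ be the solution of $A_j(G_j\psi,v)=\psi(v)$, where the solution and the test functions lie in $H_0^1(\tOm)$ and have traces in $H^2(\p D_j)$. The operators $G_j:H^{-1}(\tOm)\to H_0^1(\tOm)$ are symmetric, $\|G_j\|\le C$, and
\begin{equation}\label{eq:compliance}
\psi(G_j\psi)=\max_v\,\{2\psi(v)-A_j(v,v)\}
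\end{equation}
over the same test functions. Put $G=G_2-G_1$.

\begin{lemma}\label{lem:aless}
If $\psi(v)$ depends only on $v|_{B_0}$, then $|\psi(G\psi)|\le C\delta\|\psi\|^2$.
\end{lemma}
\begin{proof}
In $\Om$, the function $u_j=G_j\psi$ is the equilibrium with boundary value $f_j=u_j|_{\p\Om}\in Y$. For every $v\in H_0^1(\tOm)$,
\[
\psi(v)=\int_{\tOm\setminus\Om}\bbC_oe(u_j):e(v)+\langle\Lambda_jf_j,v|_{\p\Om}\rangle.
\]
Indeed, this holds if $v$ vanishes near $\overline{D_j}$, and neither side changes when $v$ is cut off there. Take $v=u_2$ for $j=1$ and $v=u_1$ for $j=2$, and subtract. This gives $\psi(G\psi)=\langle(\Lambda_1-\Lambda_2)f_1,f_2\rangle$, and $\|f_j\|_Y\le C\|\psi\|$.
\end{proof}

\begin{lemma}\label{lem:geom}
After interchanging the indices if necessary, there is a path in $\cl K$ from $x_0$ to a point $y$ that stays at distance at least $R$ from $D_1\cup D_2$, and
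\[
\dist(y,D_1)=R,\qquad\dist(y,D_2)\ge R+\min(d,R).
\]
\end{lemma}
\begin{proof}
We may assume that some $z\in\overline{D_1}$ has $\dist(z,D_2)=d$. Let $s=R+\min(d,R)<r_0/2$. If $d\ge2R$, put $z'=z$. Otherwise put $z'=z+R\nu$, where $\nu$ is the normal at the point of $\p D_2$ nearest to $z$. In the second case the exterior ball condition gives $\dist(z',D_2)=d+R$. In both cases $\dist(z',D_1)\le R$, $z'\in\cl K$, and $\dist(z',D_2)\ge s$.

By the ball condition, the closed $s$-neighborhoods of the components of $D_2$ are disjoint. They lie in $\cl K$, and each is bounded by a connected parallel hypersurface. Take a path in $\cl K$ from $x_0$ to $z'$ and reroute it along these hypersurfaces, so that $\dist(\cdot,D_2)\ge s$ along it. Stop at the first point $y$ with $\dist(y,D_1)=R$.
\end{proof}

Let $\cl T$ be the union of the open balls of radius $R$ centered on this path. Then
\[
B_0\cup B(y,R)\subset\cl T\subset\tOm\setminus(\overline{D_1}\cup\overline{D_2}).
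\]
Since $\bbC_o$ is isotropic, we may use Cartesian coordinates $x=(x',x_n)$ in which $y=Re_n$ and the point of $\p D_1$ nearest to $y$ is the origin.

\subsection{A probe at distance $h$ from the interface}
Let $\cl Du=\p_1u$ if $n=2$, and $\cl Du=\p_1u_2-\p_2u_1$ if $n=3$. Let $\cl D^*$ be the formal adjoint. In both cases
\begin{equation}\label{eq:commute}
\cl DL=-\Delta\cl D,\qquad L\cl D^*=-\cl D^*\Delta.
\end{equation}
Fix a nonzero, real, even function $\varrho\in C_c^\infty(\bbR^{n-1})$ supported in $\{1/4\le|\xi|\le1/2\}$, and define
\[
\chi(x)=\int\varrho(\xi)\cos(\xi\cdot x')\sinh(|\xi|x_n)\,d\xi.
\]
This function is harmonic and vanishes on $\{x_n=0\}$. Integration by parts in $\xi$ shows that
\begin{equation}\label{eq:chi}
|\nabla^j\chi(x)|\le C_{j,k}(1+|x|)^{-k}e^{|x_n|}\quad\text{for all }j,k\ge0.
\end{equation}
Fix a smooth function $\theta(x_n)$ equal to $1$ for $x_n\le1$ and to $0$ for $x_n\ge2$. Set
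\[
U=\cl D^*(\theta\chi),\qquad\Psi=-\Delta(\theta\chi),\qquad\text{so that}\quad LU=\cl D^*\Psi.
\]
On $\{x_n\ge-1\}$, $U$ and $\Psi$ decrease rapidly with all their derivatives, and $\Psi$ is supported in $\{1\le x_n\le2\}$. On $\{x_n=0\}$ we have $U=0$, and the traction of $U$ is $\p_nU(\cdot,0)$. This is a nonzero Schwartz function whose Fourier transform vanishes near the origin. Hence
\begin{equation}\label{eq:Xi}
\p_nU(\cdot,0)=\Delta_{x'}\Xi
\end{equation}
for a Schwartz function $\Xi$. For $0\le t\le1$, write
\[
E_t(v,w)=\int_{x_n>-t}\bbC_oe(v):e(w),\qquad E_*=E_0(U,U).
\]

We now rescale. Let $h>0$ be small. For $u\in H_0^1(\tOm)$, extended by zero, put $\hat u(x)=h^{n/2-1}u(hx)$. Then $\|\nabla\hat u\|_{L^2}=\|\nabla u\|_{L^2}$ and $\|\hat u\|_{L^2}=h^{-1}\|u\|_{L^2}$. Fix $\omega\in C_c^\infty(B(0,1))$ with $0\le\omega\le1$ and $\omega=1$ on $B(0,1/2)$, and put $\omega_h(x)=\omega(h^{1/4}x)$. The probe is
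\[
\psi_h(u)=\int\omega_h\Psi\,\cl D\hat u\,dx,\qquad\|\psi_h\|_{H^{-1}(\tOm)}\le C.
\]
The function $1-\omega_h$ and its derivatives are supported in $\{|x|\ge h^{-1/4}/2\}$. Their products with a rapidly decreasing function are therefore $O(h^k)$ in $L^1$ and $L^2$, for every $k$. We use this repeatedly to discard terms in which $\omega_h$ is differentiated.

\begin{lemma}\label{lem:probe}
There are $c,t_0,h_0>0$ such that
\[
\psi_h(G\psi_h)\ge c\min(d/h,t_0)-Ch\quad\text{for }0<h\le h_0.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: flattening.} Let $\gamma(x')$ be defined on a ball of fixed radius about $0$, with $\gamma(0)=0$, $\nabla\gamma(0)=0$ and $|\nabla^2\gamma|\le C$. On the cylinder $|x'|<h^{-1/4}$, put
\[
\gamma_h(x')=h^{-1}\gamma(hx'),\qquad\Theta(x)=x+\gamma_h(x')e_n,\qquad v=\hat u\circ\Theta.
\]
Then $|\gamma_h|\le Ch|x'|^2$ and $|\nabla\gamma_h|\le Ch|x'|$. The chain rule gives
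\begin{equation}\label{eq:flat1}
\p_nv=(\p_n\hat u)\circ\Theta,\qquad|\nabla v-(\nabla\hat u)\circ\Theta|\le Ch|x'|\,|\p_nv|.
\end{equation}
Also $|v-\hat u|\le|\gamma_h|\int_0^1|\p_n\hat u(x+r\gamma_he_n)|\,dr$, and each map $x\mapsto x+r\gamma_he_n$ preserves volume. Moving $\cl D$ onto $\omega_h\Psi$ in the definition of $\psi_h$ and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:flat2}
\Bigl|\psi_h(u)-\int\omega_h\,LU\cdot v\Bigr|\le Ch\|u\|_{H^1(\tOm)}.
\end{equation}

\emph{Step 2: an upper bound for $D_1$.} By the ball condition, $D_1$ coincides with a set $\{x_n<\gamma(x')\}$ in a ball of fixed radius about $0$, where $\gamma$ is as in Step 1. For small $h$, the map $h\Theta$ sends $\{x_n>0,\ |x|<h^{-1/4}\}$ into $\Om\setminus\overline{D_1}$. Let $u=G_1\psi_h$. By Green's formula and \eqref{eq:Xi},
\[
\int\omega_h\,LU\cdot v=E_0(U,\omega_hv)+\int_{x_n=0}\Xi\cdot\Delta_{x'}(\omega_hv)\,dx'.
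\]
By \eqref{eq:flat1} and the Cauchy--Schwarz inequality,
\begin{align*}
E_0(U,\omega_hv)&\le\int_{x_n>0}\omega_h\,\bbC_oe(U):\bigl(e(\hat u)\circ\Theta\bigr)+Ch\|u\|_{H^1(\tOm)}\\
&\le E_*^{1/2}A_1(u,u)^{1/2}+Ch\|u\|_{H^1(\tOm)}.
\end{align*}
Next, $v(x',0)=h^{n/2-1}u(hx',\gamma(hx'))$. Hence
\[
\|\nabla_{x'}^jv(\cdot,0)\|_{L^2(|x'|<h^{-1/4})}\le Ch^{j-1/2}\|u\|_{H^2(\p D_1)},\qquad j=0,1,2,
\]
and the boundary integral is at most $Ch^{3/2}\|u\|_{H^2(\p D_1)}$. Combining these bounds with \eqref{eq:flat2} and \eqref{eq:coercive} gives
\[
A_1(u,u)=\psi_h(u)\le(E_*^{1/2}+Ch)A_1(u,u)^{1/2}.
\]
Therefore
\begin{equation}\label{eq:upper}
\psi_h(G_1\psi_h)\le E_*+Ch.
\end{equation}

\emph{Step 3: a lower bound for $D_2$.} For $0<t\le1$, the function $U^t(x)=U(x)-\theta(x_n)U(x',-t)$ vanishes on $\{x_n=-t\}$. Since $U(\cdot,0)=0$, we have $E_t(U-U^t,U-U^t)\le Ct^2$. The derivative of $E_t(U,U)$ at $t=0$ is $\int|\p_nU(x',0)|^2dx'>0$. Hence there are $c>0$ and $t_0\in(0,1]$ such that
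\begin{equation}\label{eq:gain}
2E_t(U,U^t)-E_t(U^t,U^t)=E_t(U,U)-E_t(U-U^t,U-U^t)\ge E_*+ct\quad\text{for }0<t\le t_0.
\end{equation}

Let $h\le R$ and $t=\min(d/h,t_0)$. By Lemma \ref{lem:geom}, the open ball $B(y,R+th)\subset\Om$ does not meet $\overline{D_2}$. Near the origin its boundary is a graph $x_n=-th+\gamma(x')$, with a new function $\gamma$ as in Step 1. With the corresponding $\Theta$, define $u$ by
\[
\hat u\circ\Theta=\omega_hU^t\quad\text{on }\{x_n>-t\},
\]
and by zero elsewhere. For small $h$, $u$ is Lipschitz and vanishes outside this open ball. In particular it vanishes on $\overline{D_2}$. It is thus admissible in \eqref{eq:compliance}, and it stores no energy in the inclusion or the interface. Moreover $\|u\|_{H^1}\le C$. By \eqref{eq:flat1}, \eqref{eq:flat2} and Green's formula,
\[
A_2(u,u)=E_t(U^t,U^t)+O(h),\qquad\psi_h(u)=\int LU\cdot U^t+O(h)=E_t(U,U^t)+O(h),
\]
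uniformly in $t$. Now \eqref{eq:compliance} and \eqref{eq:gain} give $\psi_h(G_2\psi_h)\ge E_*+ct-Ch$. Subtracting \eqref{eq:upper} completes the proof.
\end{proof}

\subsection{Simulating the probe from the boundary}

\begin{lemma}\label{lem:small}
There is $c_1>0$ with the following property. Let $w$ be harmonic in $\cl T$, with $\|w\|_{L^2(\cl T)}\le1$ and $\|w\|_{L^2(B_0)}\le\sigma\le1$. If $0<s\le R$ and $|x-y|\le R-s$, then
\[
|w(x)|\le Cs^{-n/2}\sigma^{c_1s}.
\]
\end{lemma}
\begin{proof}
Expansion in spherical harmonics shows that $\log\|w\|_{L^2(B(z,r))}$ is convex in $\log r$. Take a shortest sequence $x_0,x_1,\dots,x_k=y$ of points on the path with $|x_{i+1}-x_i|\le R/4$. Nonconsecutive points are more than $R/4$ apart, so $k\le C$. Convexity gives
\[
\|w\|_{L^2(B(x_{i+1},R/4))}\le\|w\|_{L^2(B(x_i,R/2))}\le\|w\|_{L^2(B(x_i,R/4))}^{1/2}.
\]
Hence $\|w\|_{L^2(B(y,R/4))}\le\sigma^{2^{-k}}$. Now apply convexity with the radii $R/4$, $R-s/2$ and $R$. Since $\log\frac{R}{R-s/2}\ge\frac{s}{2R}$, this gives $\|w\|_{L^2(B(y,R-s/2))}\le\sigma^{c_1s}$. The mean value property on $B(x,s/2)$ finishes the proof.
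\end{proof}

\begin{lemma}\label{lem:cost}
Let $M=2/c_1$. After decreasing $h_0$, we have
\[
|\psi_h(G\psi_h)|\le Ch\bigl(1+\delta e^{2M/h}\bigr)\quad\text{for }0<h\le h_0.
\]
\end{lemma}
\begin{proof}
Put $\chi^+=(1-\theta)\chi$. Then $\Psi=\Delta\chi^+$, and $\chi^+$ is supported in $\{x_n\ge1\}$. If $x$ lies in the support of $\omega_h\chi^+$ and $h$ is small, then
\begin{equation}\label{eq:depth}
R-|hx-y|\ge\frac{R^2-|hx-y|^2}{2R}=hx_n-\frac{h^2|x|^2}{2R}\ge\frac{hx_n}2.
\end{equation}
For harmonic $w\in L^2(\cl T)$ we may therefore define
\[
\phi_h(w)=h^{n/2}\int\omega_h\Psi\,w(hx)\,dx=-h^{n/2}\int\bigl(2\nabla\omega_h\cdot\nabla\chi^++\chi^+\Delta\omega_h\bigr)w(hx)\,dx.
\]
The second equality holds because $\Delta(\omega_h\chi^+)$ integrates to zero against $w(h\,\cdot)$.

Suppose that $\|w\|_{L^2(\cl T)}\le1$ and $\|w\|_{L^2(B_0)}\le e^{-M/h}$. Lemma \ref{lem:small} and \eqref{eq:depth} give $h^{n/2}|w(hx)|\le Ce^{-x_n}$ on the support of the integrand. This cancels the exponential growth in \eqref{eq:chi}. So, for a large fixed $k$,
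\[
|\phi_h(w)|\le C\int_{|x|\ge h^{-1/4}/2}(1+|x|)^{-k}\,dx\le Ch.
\]
By homogeneity, every harmonic $w\in L^2(\cl T)$ satisfies
\[
|\phi_h(w)|\le Ch\bigl(\|w\|_{L^2(\cl T)}^2+e^{2M/h}\|w\|_{L^2(B_0)}^2\bigr)^{1/2}.
\]
The Riesz representation theorem now provides $g'\in L^2(\cl T)$ and $g''\in L^2(B_0)$ such that, for all these $w$,
\[
\phi_h(w)=\int_{\cl T}g'w+\int_{B_0}g''w,\qquad\|g'\|_{L^2}\le Ch,\quad\|g''\|_{L^2}\le Che^{M/h}.
\]
Define $\psi'(u)=\int_{\cl T}g'\,\cl Du$ and $\psi''(u)=\int_{B_0}g''\,\cl Du$ for $u\in H_0^1(\tOm)$.

For any $\psi\in H^{-1}(\tOm)$, both $G_1\psi$ and $G_2\psi$ solve $Lu=\psi$ in $\cl T$. By \eqref{eq:commute}, $\cl DG\psi$ is harmonic there. Hence
\[
\psi_h(G\psi)=\phi_h(\cl DG\psi)=(\psi'+\psi'')(G\psi).
\]
Since $G$ is symmetric, this means that $G(\psi_h-\psi'-\psi'')=0$. The quadratic form of $G$ thus takes the same value at $\psi_h-\psi'$ and at $\psi''$, that is,
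\[
\psi_h(G\psi_h)=\psi''(G\psi'')+2\psi'(G\psi_h)-\psi'(G\psi').
\]
By Lemma \ref{lem:aless}, the first term is bounded by $C\delta h^2e^{2M/h}$. The other two are $O(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
We may assume that $\delta$ is smaller than a fixed constant, since otherwise \eqref{eq:stab} follows from the boundedness of $\Om$. Choose $h=2M/|\log\delta|$. Lemmas \ref{lem:probe} and \ref{lem:cost} give $\min(d/h,t_0)\le Ch$. For small $\delta$ we have $Ch<t_0$, and so
\[
d\le Ch^2\le C|\log\delta|^{-2}.
\]

It remains to pass to the boundaries, for which we may assume $d<r_0$. Let $x\in\p D_1$. If $x\notin D_2$, then $\dist(x,\p D_2)\le d$. If $x\in D_2$ and $d<r<r_0$, then $x+r\nu(x)$ is at distance $r$ from $D_1$, so it lies outside $\overline{D_2}$. The segment joining it to $x$ meets $\p D_2$, and letting $r\downarrow d$ gives $\dist(x,\p D_2)\le d$ again. By symmetry, $d_H(\p D_1,\p D_2)\le d$.
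\end{proof}

\subsection{Optimality of the exponent}\label{sec:sharp}
The next theorem implies Theorem \ref{thm:main}(4).

\begin{theorem}
Fix a constant isotropic tensor $\bbC$ and constant interface coefficients obeying the lower bound $c_0$. There are $r_0=r_0(\Om,\bbC_o)>0$ and $c,C>0$ such that, for every large integer $k$, there are two configurations in $\cl A(r_0,c_0)$ with these coefficients and with
\[
d_H(\p D_1,\p D_2)\ge ck^{-2},\qquad\|\Lambda_1-\Lambda_2\|\le C2^{-k/2}.
\]
\end{theorem}
\begin{proof}
Fix a ball $B\Subset\Om$ and take its center as the origin. By the Cauchy estimates for the constant-coefficient elliptic operator $L$, there is $\rho>0$, with $B(0,3\rho)\Subset B$, such that
\begin{equation}\label{eq:taylor}
\|u-p\|_{H^1(B(0,3\rho))}\le C2^{-l}\|u\|_{H^1(B)}
\end{equation}
whenever $Lu=0$ in $B$ and $p$ is the Taylor polynomial of $u$ of degree $l$ at $0$. Since $L$ is homogeneous, $Lp=0$.

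Define $D_1$ and $D_2$ by taking the two signs in
\[
\bigl\{r\xi:\ |\xi|=1,\ 0\le r<\rho\bigl(1\pm k^{-2}\operatorname{Re}(\xi_1+i\xi_2)^k\bigr)\bigr\}.
\]
The radial functions tend to $\rho$ in $C^1$ and are bounded in $C^2$. So the ball condition holds with $r_0$ independent of $k$. They are uniformly Lipschitz and differ by $2\rho k^{-2}$ at $\xi=e_1$, so $d_H(\p D_1,\p D_2)\ge ck^{-2}$.

Let $\Lambda_j^B$, $j=0,1,2$, be the full DtN maps with $B$ in place of $\Om$. For $u\in H^1(B)$ with $Lu=0$, put
\[
Q_j(u)=\langle(\Lambda_j^B-\Lambda_0^B)u|_{\p B},u|_{\p B}\rangle,\qquad j=1,2.
\]
We apply Theorem \ref{thm:fact} in $B$. By \eqref{eq:alower} and \eqref{eq:K}, the norm of $T$ on $X$ is bounded independently of $k$. Inserting a fixed cutoff of $u$ in \eqref{eq:Xnorm}, we obtain
\begin{equation}\label{eq:Qbound}
|Q_j(u)|\le C\|u\|_{H^1(B(0,3\rho))}^2,
\end{equation}
with $C$ independent of $k$.

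Let $\mathsf R_\vartheta$ be the rotation by $\vartheta$ in the $(x_1,x_2)$-plane, and take $l=\lfloor k/2\rfloor-2$ in \eqref{eq:taylor}. Put $p^\vartheta=p\circ\mathsf R_\vartheta^{-1}$ if $n=2$, and $p^\vartheta=\mathsf R_\vartheta\,p\circ\mathsf R_\vartheta^{-1}$ if $n=3$. Then $\vartheta\mapsto Q_1(p^\vartheta)$ is a trigonometric polynomial of degree at most $2l+2<k$. It has period $2\pi/k$ by the symmetry of $D_1$, so it is constant. Since $D_2=\mathsf R_{\pi/k}D_1$, it follows that $Q_1(p)=Q_2(p)$. By \eqref{eq:taylor}, \eqref{eq:Qbound} and polarization,
\[
|Q_1(u)-Q_2(u)|\le C2^{-l}\|u\|_{H^1(B)}^2.
\]
Thus $\|\Lambda_1^B-\Lambda_2^B\|\le C2^{-k/2}$.

Finally, let $u_1$ and $u_2$ be the equilibria in $\Om$ of the two configurations, with boundary values $f_1,f_2\in Y$. Splitting the energy along $\p B$, as in Lemma \ref{lem:aless}, gives
\[
\langle(\Lambda_1-\Lambda_2)f_1,f_2\rangle=\langle(\Lambda_1^B-\Lambda_2^B)u_1|_{\p B},u_2|_{\p B}\rangle.
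\]
The uniform bound in Theorem \ref{thm:direct} completes the proof.
\end{proof}

\section{\bf Conclusion}\label{sec:concl}
At short wavelengths, a strain-gradient interface is much stiffer than the material on either side of it. This is why its shape can be recovered, at the optimal rate, with no information on the contrast. Several questions are not addressed here. Our stability estimate concerns the shape and not the coefficients, and we have not studied the indicator \eqref{eq:indicator} numerically or with noisy data. The proofs use $\ell_s>0$, so the Gurtin--Murdoch and Steigmann--Ogden models require a separate analysis. It would also be interesting to find the optimal exponent under bounds on higher derivatives of $\p D$, and to decide whether finitely many measurements determine the shape.

\appendix
\section{Proof of the range identity}\label{app:range}

For injective $T$, Theorem \ref{thm:abs} is a self-adjoint version of the $F_\#$ range identity of Kirsch and Grinberg \cite{KG}. The following direct argument allows a kernel.

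\begin{proof}[Proof of Theorem \ref{thm:abs}]
Let $\{f_j\}$ be an orthonormal basis of $Y$ with $Ff_j=\sigma_jf_j$. Put $J=\{j:\sigma_j<0\}$ and $g_j=Sf_j$. Then $(Tg_i,g_j)_X=\sigma_j\delta_{ij}$. So the $g_j$ with $j\in J$ are linearly independent, and $T$ is negative definite on their span. Since $I-T$ is compact, $J$ is finite. Define
\[
\Pi g=\sum_{j\in J}\sigma_j^{-1}(g,Tg_j)_X\,g_j.
\]
Then $\Pi^2=\Pi$, and $T\Pi$ is self-adjoint. Hence the operator
\[
T_\#=T(I-2\Pi)=(I-2\Pi)^*T
\]
is self-adjoint and differs from $I$ by a compact operator. Since $(I-2\Pi)^2=I$, we have $\Null(T_\#)=\cl N$. Using $(Sf,Tg_j)_X=\sigma_j(f,f_j)_Y$, we compute
\[
(T_\#Sf,Sf)_X=(Ff,f)_Y-2\sum_{j\in J}\sigma_j(f,f_j)_Y^2=(|F|f,f)_Y.
\]
The range of $S$ is dense, so $T_\#\ge0$. The spectrum of $T_\#$ can accumulate only at $1$. Therefore $cP\le T_\#\le CP$, which proves the theorem.
\end{proof}

\section{Soft circular inclusions}\label{app:disc}

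Let $n=2$, $D=B(0,\rho)\Subset\Om$ and $\bbC=\mu I$, with $\mu,\mu_s,\ell_s$ constant. The form $q$ is diagonal in the Fourier basis of $L^2(\p D)$. Its eigenvalue at frequency $k\ge0$ is
\[
(\mu-1)\frac k\rho+\mu_s\frac{k^2}{\rho^2}+\mu_s\ell_s^2\frac{k^4}{\rho^4}.
\]
The exceptional values in Theorem \ref{thm:shape} are thus the positive numbers among
\[
\mu^{(k)}=1-\mu_sk/\rho-\mu_s\ell_s^2k^3/\rho^3,\qquad k\ge1,
\]
and $m_0=2$ at each of them. In particular, $I_3$ reconstructs the disc for every $\mu>0$.

Suppose that $\mu^{(1)}>0$. If $\mu<\mu^{(1)}$, then \eqref{eq:Tmin} gives $(Tx_1,x_1)_X\le q(x_1,x_1)<0$. Since $S$ has dense range, $\Lambda-\Lambda_0$ is not nonnegative. Any threshold $\mu_0$ that guarantees nonnegativity, such as the one in \cite{GMR}, must therefore satisfy $\mu_0\ge\mu^{(1)}$. Note that $\mu^{(1)}\to1$ as $\mu_s\to0$.

If $\mu=\mu^{(1)}$, then $\cl N$ consists of the traces of affine functions. The two-point test function of \cite{GMR} represents, up to sign, the functional $f\mapsto u_0^f(z)-u_0^f(z_0)$. Affine functions separate points, so by Lemma \ref{lem:picard} its Picard sum is infinite for all distinct $z,z_0\in D$. Similarly, $I_1\equiv\infty$. Replacing $F$ by $|F|$ in the two-point range test is thus not enough to cover all $\mu>0$.

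\end{document}
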